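\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Persistence of empty vortices in large and fast-rotating ${}^{39}$K Bose-Bose liquid drops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Squeezed ${}^{39}$K drops have been predicted to host empty vortices only in an island of atom numbers and angular velocities, beyond which filled vortices in the majority species take over. We show analytically that this filled phase lies higher in energy than states with empty vortices. Any two-component state can be compared with the two states in which both species occupy one of its orbitals. When the Lee-Huang-Yang energy is evaluated at the total density, one of these is always lower, so the ground state has only empty vortices for every atom number, squeezing and angular velocity. With the composition dependence of that energy retained, the comparison holds up to an explicit remainder. At the usual droplet densities, a state in which only one species rotates is then excluded from 0.6 to 5.3 Hz above the first vortex threshold onward, depending on the magnetic field. For planar vortices we prove, with no remainder, that the core length entering the energy is at least 20\% shorter for a filled vortex than for an empty one, which raises its critical angular velocity. In large drops a transition to filled vortices appears for unequal masses, at a radius that diverges exponentially as the mass difference vanishes.
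\end{abstract}

\maketitle

\section{\label{sec:I}Introduction}

In a superfluid made of two species, a quantum of circulation can be carried by both components or by only one. In the first case the total density vanishes on the vortex line and the vortex is empty. In the second, the other species occupies the core and the vortex is filled. Filled vortices were the first to be created in trapped gases~\cite{Matthews,Anderson}, and they are common in repulsive mixtures.

The choice is less obvious in self-bound Bose-Bose drops, where a net mean-field attraction is balanced by the Lee-Huang-Yang (LHY) energy~\cite{Petrov,Cabrera,Semeghini}. Many studies of rotating drops use a single order parameter, so that all vortices are empty by construction (see, e.g., Ref.~\cite{Examilioti}). Calculations with two order parameters have found other states. Drops with different vorticities in the two components can be dynamically stable~\cite{Kartashov}, and in ${}^{41}$K-${}^{87}$Rb drops the vortices form preferably in the heavier species~\cite{Caldara}. In confined two-dimensional drops, filled vortices can have the lowest energy at fixed angular momentum~\cite{Nikolaou}.

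For ${}^{39}$K drops at fixed angular velocity $\Omega$, the most complete study is that of Popari\'c, Vranje\v{s} Marki\'c and Boronat~\cite{Poparic}. They found that squeezing brings the atom number $N$ needed for a vortex down to $10^4$--$10^5$, and that the first vortex is empty. Comparing five configurations for $N$ up to several times $10^5$, they concluded that empty vortices occupy an island in the $(N,\Omega)$ plane. At larger $N$ or $\Omega$ they estimated a transition to filled vortices in the majority component.

It is known that an interspecies attraction binds vortices of different components~\cite{Barnett,Eto}. The rigorous work closest to ours is by Alama, Bronsard and Mironescu~\cite{ABM}. For a symmetric quartic Ginzburg-Landau model with prescribed boundary values, they split the energy into two one-component energies and a positive term. They deduced that a common core costs less than two separate ones. We borrow the idea of this splitting. It does not apply directly to potassium drops, which have unequal populations and couplings, a nonconvex equation of state, and an LHY term that acts differently on the two species.

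Here we obtain bounds that include these features, and use them to remove the upper boundary of the empty-vortex island. Our comparison holds in three dimensions for any number and shape of vortex lines, with their interactions included. Section~\ref{sec:M} sets up the functional. Section~\ref{sec:R} contains three results and their consequences for the phase diagram, and Sec.~\ref{sec:C} summarizes them and their limits. Two proofs are completed in the appendices. No numerical simulation is used.

\section{\label{sec:M}Method}

We use the rotating-frame functional of Ref.~\cite{Poparic},
\begin{align}
E={}&\sum_i\int\dif\vec r\,\psi_i^*\Big[-\frac{\hbar^2\nabla^2}{2m}+V-\Omega\hat L_z\Big]\psi_i\nonumber\\
&+\frac12\sum_{i,j}g_{ij}\int\dif\vec r\,\rho_i\rho_j\nonumber\\
&+\frac{8}{15\pi^2}\Big(\frac{m}{\hbar^2}\Big)^{3/2}\int\dif\vec r\,(g_{11}\rho_1+g_{22}\rho_2)^{5/2},
\label{eq:E}
\end{align}
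with $\rho_i=|\psi_i|^2$ and $g_{ij}=4\pi\hbar^2a_{ij}/m$. The squeezing potential $V$ is harmonic in $z$, with oscillator length $a_z=f\times0.639\,\mu$m. For our comparison it matters only that both species feel the same $V$.

We write $\bar a=\sqrt{a_{11}a_{22}}$ and $\bar g=\sqrt{g_{11}g_{22}}$, and define $\epsilon>0$ by $a_{12}=-(1+\epsilon)\bar a$. The fractions $x_i=N_i/N$ have their optimal values~\cite{Petrov},
\begin{equation}
x_1=\frac{\sqrt{a_{22}}}{\sqrt{a_{11}}+\sqrt{a_{22}}},\qquad x_2=1-x_1,
\label{eq:x}
\end{equation}
and the asymmetry is $d=x_2-x_1\ge0$. Our units of density, length and time are
\begin{equation}
n_0=\frac{25\pi(\epsilon x_1x_2)^2}{1024\,\bar a^3},\quad
\xi=\frac{1}{\sqrt{4\pi\bar a\epsilon x_1x_2n_0}},\quad
\tau=\frac{m\xi^2}{\hbar},
\end{equation}
and the unit of energy is $n_0\xi^3\hbar/\tau$. Table~\ref{tab:par} lists the parameters.

\begin{table*}[t]
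\caption{\label{tab:par}Scattering lengths of the ${}^{39}$K mixture in Bohr radii, from Ref.~\cite{Poparic}, and quantities obtained from them through the formulas in the text. The frequency $\Delta\nu=\eta/(2\pi\tau x_1)$ is evaluated for $M=3/2$. The last three columns are rounded upward.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$B$ (G)&$a_{11}$&$a_{22}$&$a_{12}$&$x_2$&$\epsilon$&$1/2\pi\tau$ (Hz)&$\Delta\nu$ (Hz)&$\sqrt{x_1/\kappa_1}$&$\sqrt{x_2/\kappa_2}$\\\hline
56.337&66.619&34.369&$-53.386$&0.582&0.116&869&5.3&0.67&0.80\\
56.453&70.119&34.136&$-53.333$&0.589&0.090&387&2.2&0.66&0.79\\
56.574&74.118&33.895&$-53.278$&0.597&0.063&124&0.6&0.65&0.79
\end{tabular}
\end{ruledtabular}
\end{table*}

We set $\psi_1=\sqrt{x_1n_0}\,u$ and $\psi_2=\sqrt{x_2n_0}\,v$. The orbitals $u$ and $v$ then have the same norm,
\begin{equation}
\int\alpha=\int\beta=\cN=\frac{N}{n_0\xi^3},\qquad \alpha=|u|^2,\quad\beta=|v|^2 .
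\end{equation}
Since $g_{11}x_1=\bar gx_2$ and $g_{22}x_2=\bar gx_1$, Eq.~\eqref{eq:E} becomes, without approximation,
\begin{align}
E[u,v]&=x_1K[u]+x_2K[v]+\int W(\alpha,\beta),\label{eq:Euv}\\
K[u]&=\int\Big(\tfrac12|\nabla u|^2+V|u|^2-\Omega\,u^*\hat L_zu\Big),\\
W&=\frac{(\alpha-\beta)^2}{2\epsilon}-\alpha\beta+\frac23(x_2\alpha+x_1\beta)^{5/2}.\label{eq:W}
\end{align}

We call a state of the form $(\phi,\phi)$ \emph{locked}. All its vortices are empty, and its energy is
\begin{equation}
\cE[\phi]=K[\phi]+\int w(|\phi|^2),\qquad w(t)=-t^2+\tfrac23t^{5/2}.
\end{equation}
The uniform liquid has $|\phi|^2=1$ and energy $-1/3$ per atom. In a strongly squeezed slab, $|\phi|^2=t_0e^{-z^2/a_z^2}$ and the interaction energy per atom is $-t_0/\sqrt2+\frac23\sqrt{2/5}\,t_0^{3/2}$. Its minimum gives the peak density $t_0=5/4$.

Because the norms agree, every state $(u,v)$ yields two locked states, $(u,u)$ and $(v,v)$, with the same $N_1$ and $N_2$. Our method is to compare these three energies. We will use the Taylor bound
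\begin{align}
&pF(\alpha)+(1-p)F(\beta)-F\big(p\alpha+(1-p)\beta\big)\nonumber\\
&\qquad\le\tfrac12p(1-p)(\alpha-\beta)^2\max F'' ,
\label{eq:taylor}
\end{align}
where $0\le p\le1$ and the maximum is taken between $\alpha$ and $\beta$.

Without confinement in the $xy$ plane, a drop can take up angular momentum through its center of mass at arbitrarily small cost~\cite{Examilioti}. A ground state at $\Omega\ne0$ therefore presupposes either an in-plane trap or a restricted family of orbitals. Our inequalities hold state by state, so they cover both settings.

As in Ref.~\cite{Poparic}, $VF$ is the vortex-free drop, $Vi$ has a vortex in component $i$ only, and $V12$ has one in both components at the same place. A prefix 2 indicates two such vortices.

\section{\label{sec:R}Results}

We begin with the comparison for the unmodified functional.

\medskip
\noindent\textbf{Result 1.} \emph{Let $(u,v)$ be any state with $\alpha,\beta\le M$, where $1\le M\le64/25$. For all $N$, $\Omega$ and $V$,}
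\begin{equation}
E[u,v]\ge x_1\cE[u]+x_2\cE[v]-\eta\,\cN,
\label{eq:main}
\end{equation}
\emph{with}
\begin{equation}
\eta=\tfrac12\epsilon d^2C_M,\qquad C_M=M\big(\tfrac53\sqrt M-1\big)^2 .
\label{eq:eta}
\end{equation}

\noindent\emph{Proof.} The one-body terms on the two sides of Eq.~\eqref{eq:main} are identical. This is where the equality of the masses enters. For the interaction terms, let $s=\alpha-\beta$ and $P(t)=-t^2/2+\frac23t^{5/2}$. Inserting $x_{1,2}=(1\mp d)/2$ gives the identity
\begin{align}
&W-x_1w(\alpha)-x_2w(\beta)\nonumber\\
&\qquad=\frac{s^2}{2\epsilon}+\frac{s^2}{2}-J+d\,[P(\alpha)-P(\beta)],
\label{eq:id}
\end{align}
where
\begin{equation}
J=\tfrac23\big[x_2\alpha^{5/2}+x_1\beta^{5/2}-(x_2\alpha+x_1\beta)^{5/2}\big].
\end{equation}
By Eq.~\eqref{eq:taylor}, $J\le\frac5{16}\sqrt M\,s^2\le s^2/2$.

Write $P(\alpha)-P(\beta)=sQ$, where $Q$ is the average of $P'$ between $\beta$ and $\alpha$. The right side of Eq.~\eqref{eq:id} is then at least
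\begin{equation}
\frac{s^2}{2\epsilon}+d\,sQ\ge-\frac12\epsilon d^2Q^2 .
\end{equation}
For $0\le t\le M$ we have $P'(t)^2=t^2(\frac53\sqrt t-1)^2\le C_Mt$. The square of an average does not exceed the average of the square, so $Q^2\le C_M(\alpha+\beta)/2$. Integration gives Eq.~\eqref{eq:main}.\hfill$\square$
\medskip

For numerical values we take $M=3/2$, which admits peak densities 20\% above that of the strongly squeezed slab. Then $\eta<2.6\times10^{-3}$ at all three fields, less than 1\% of the bulk binding energy per atom. This is conservative: on the Gaussian slab profile, $\int Q^2/\cN=0.44$, whereas $C_M=1.63$.

To apply the result, suppose that $E[u,v]$ does not exceed the energies of $(u,u)$, $(v,v)$ and some third locked state $(\phi,\phi)$. Then $E[u,v]\le x_1\cE[\phi]+x_2\cE[v]$ and $E[u,v]\le x_1\cE[u]+x_2\cE[\phi]$. With Eq.~\eqref{eq:main}, these give
\begin{equation}
\cE[u]-\cE[\phi]\le\frac{\eta\cN}{x_1},\qquad
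\cE[v]-\cE[\phi]\le\frac{\eta\cN}{x_2}.
\label{eq:near}
\end{equation}
Each orbital of a ground state must therefore be, by itself, almost a ground state of the one-component problem. The species can adopt different vortex configurations only where both configurations are degenerate with the lowest one to this accuracy.

Let $\cE_0$ be the minimum of $\cE$ at $\Omega=0$, and let $\phi$ be the lowest axisymmetric orbital with a unit vortex. Its energy is $\cE_0-(\Omega-\Omega_c)\cN$, which defines $\Omega_c(N,f)$. Applying Result 1 to $VF$ and $V12$, with locked states as upper bounds, shows that $\Omega_c$ differs from the two-component $V12$ threshold by at most $\eta$.

If $\ell_i$ is the angular momentum per atom of species $i$, then $\cE[u]\ge\cE_0-\Omega\ell_1\cN$, and likewise for $v$. Equation~\eqref{eq:near} becomes
\begin{equation}
\Omega\,(1-\ell_i)\le\Omega_c+\frac{\eta}{x_i},\qquad i=1,2.
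\label{eq:ell}
\end{equation}
Hence \emph{a state in which one species carries no angular momentum is higher than a state with only empty vortices whenever}
\begin{equation}
\Omega>\Omega_c+\eta/x_1 ,
\label{eq:window}
\end{equation}
however many vortices the other species contains. The margin $\eta/x_1$ is independent of $N$ and $f$, and appears as $\Delta\nu$ in Table~\ref{tab:par}. It is 0.6 Hz at $B=56.574$ G, the field of the phase diagrams in Ref.~\cite{Poparic}.

The filled phase of that work was obtained from the condition $2(E_{V2}-E_{VF})<E_{V12}-E_{VF}$, which compares states with two vortices in total. At fixed $\Omega$ the number of vortices is not constrained. The locked partners of $2V2$ are of type $VF$ and $2V12$, and the latter was not among the candidates.

The effect of adding it can be checked within the additive scheme of Ref.~\cite{Poparic}, using their finding that $V12$ appears first. At the $V12$ threshold, $E_{V12}=E_{VF}<E_{V2}$. The difference $E_{V2}-E_{V12}$ then grows linearly with $\Omega$, with slope $\hbar N_1$. Thus $2V12$ is below $2V2$ in the whole region assigned to filled vortices. Equations~\eqref{eq:near}--\eqref{eq:window} require neither additivity nor a list of candidates.

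The remainder $\eta$ is of relative order $\epsilon d^2$, with $d^2<0.04$. Equation~\eqref{eq:E} already omits LHY corrections of relative order $\epsilon$, since its last term is evaluated at $g_{12}^2=g_{11}g_{22}$. The next result shows that the remainder disappears in a closely related functional, and also in the limit in which Eq.~\eqref{eq:E} is controlled.

\medskip
\noindent\textbf{Result 2.} \emph{(a) In the LHY term of Eq.~\eqref{eq:E}, replace $g_{11}\rho_1+g_{22}\rho_2$ by its value at optimal composition, $\bar g(\rho_1+\rho_2)$. Take the populations in the ratio}
\begin{equation}
\frac{x_1}{x_2}=\frac{a_{22}-a_{12}}{a_{11}-a_{12}},
\label{eq:ratio}
\end{equation}
\emph{and consider states with $\rho_i\bar a^3/x_i\le\pi(x_1x_2/4)^2$. For all $N$, $\Omega$ and $V$, any state with $|u|\not\equiv|v|$ has strictly higher energy than $(u,u)$ or $(v,v)$. In a ground state, $|u|=|v|$ and both orbitals minimize the locked energy.}

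\emph{(b) For the unmodified functional \eqref{eq:Euv}, fix $\cN$, $x_i$ and a harmonic trap with in-plane frequency $\omega_\perp$. Let $\epsilon_k\to0$ and $\Omega_k\to\Omega$, with $|\Omega|<\omega_\perp$. Every sequence of ground states has a subsequence that converges in $H^1$ to a pair of minimizers of $\cE$ with $|u|=|v|$.}

\medskip
\noindent\emph{Proof.} For (a) we use physical units, with $\rho=\rho_1+\rho_2$. Equation~\eqref{eq:ratio} removes the cross term between $\rho$ and $x_2\rho_1-x_1\rho_2$ in the mean-field energy. The interaction energy density is then
\begin{equation}
F(\rho)+\tfrac12g_s(x_2\rho_1-x_1\rho_2)^2,
\end{equation}
where $g_s=g_{11}+g_{22}-2g_{12}>4\bar g$ and
\begin{equation}
F(\rho)=\frac{g_{11}g_{22}-g_{12}^2}{2g_s}\rho^2+\frac{64}{15}\bar g\sqrt{\frac{\bar a^3}{\pi}}\,\rho^{5/2}.
\end{equation}
Equation~\eqref{eq:taylor}, applied to $\rho_1/x_1$ and $\rho_2/x_2$, gives
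\begin{align}
&E[u,v]-x_1E[u,u]-x_2E[v,v]\nonumber\\
&\ \ge\frac{x_1x_2}{2}\big(x_1x_2g_s-\max F''\big)\int\Big(\frac{\rho_1}{x_1}-\frac{\rho_2}{x_2}\Big)^2 .
\label{eq:exact}
\end{align}
The first term of $F$ is negative, so on the stated density range
\begin{equation}
F''<16\bar g\sqrt{\rho\bar a^3/\pi}\le4x_1x_2\bar g<x_1x_2g_s .
\end{equation}
The right side of Eq.~\eqref{eq:exact} is therefore positive unless $|u|=|v|$. A ground state has energy at most the lowest locked energy, so both $E[u,u]$ and $E[v,v]$ must equal that value. Part (b) is proved in Appendix~\ref{app:limit}.\hfill$\square$
\medskip

For potassium, the ratio \eqref{eq:ratio} is within 2\% of the one in Eq.~\eqref{eq:x}. The density restriction allows more than 100 times the saturation density. For $a_{11}=a_{22}$, part (a) concerns the functional \eqref{eq:E} itself.

Since $|u|=|v|$, every core is empty. This includes vortex lattices and the values of $\Omega$ at which the number of vortices jumps. Appendix~\ref{app:limit} also shows that $v=e^{i\gamma}u$, with constant $\gamma$, when the zeros are ordinary vortex lines. There is no conflict with Ref.~\cite{Nikolaou}, because $(u,u)$ and $(v,v)$ are in general not admissible competitors at fixed angular momentum.

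We return to the unmodified functional at the actual values of $\epsilon$. Equation~\eqref{eq:window} becomes less informative for very large drops, because $\Omega_c\to0$ while $\eta$ stays fixed. In that regime the competition is decided by the vortex cores.

We treat them in the planar problem, which describes both extremes of the squeezing. It applies directly to straight vortex lines in a thick sample. When the motion along $z$ is instead frozen in the oscillator ground state, integration over $z$ multiplies the quadratic terms of $W$ by $1/\sqrt2$ and the LHY term by $\sqrt{2/5}$. A change of units then restores Eq.~\eqref{eq:W} with the same $\epsilon$ and $x_i$.

The liquid at $\alpha=\beta=1$ has zero pressure. Its chemical potentials are given by $x_1\mu_1=\frac53x_2-1$ and $x_2\mu_2=\frac53x_1-1$. Neither is positive if $x_2\le3/5$, which holds at all three fields. With $p=x_2\alpha+x_1\beta$, the grand-potential density is
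\begin{equation}
\cW=\frac{(\alpha-\beta)^2}{2\epsilon}-\alpha\beta+\alpha+\beta+\frac23p^{5/2}-\frac53p .
\label{eq:cW}
\end{equation}
For $\alpha=\beta=t$ it reduces to
\begin{equation}
U(t)=\tfrac13t(1-\sqrt t)^2(1+2\sqrt t).
\end{equation}

Let $G_1(R)$, $G_2(R)$ and $G_{12}(R)$ be the infima of
\begin{equation}
\int_{r<R}\Big[\frac{x_1}{2}|\nabla u|^2+\frac{x_2}{2}|\nabla v|^2+\cW\Big]\dif^2r
\label{eq:G}
\end{equation}
with boundary values $(u,v)=(e^{i\vartheta},1)$, $(1,e^{i\vartheta})$ and $(e^{i\vartheta},e^{i\vartheta})$, respectively. Here $\vartheta$ is the polar angle. We impose no symmetry and no bound on the densities.

\medskip
\noindent\textbf{Result 3.} \emph{Let $1/2\le x_2\le3/5$ and $\epsilon<2$, and define}
\begin{equation}
\kappa_1=1-\epsilon/2,\qquad\kappa_2=\min\{\kappa_1,\,5x_2-2\}.
\end{equation}
\emph{Then, for every $R$ and $i=1,2$,}
\begin{equation}
G_i(R)\ge x_i\,G_{12}\big(R\sqrt{\kappa_i/x_i}\big).
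\label{eq:core}
\end{equation}

\noindent\emph{Proof.} Appendix~\ref{app:point} shows that, for all $\alpha,\beta\ge0$,
\begin{align}
\cW&\ge\kappa_1\,U(\min\{\alpha,\beta,1\}),\label{eq:p1}\\
\cW&\ge\kappa_2\,U(\min\{\beta,1\}).\label{eq:p2}
\end{align}
For $i=2$, take $\phi=v/\max\{1,|v|\}$, so that $|\nabla\phi|\le|\nabla v|$.

For $i=1$, let $\phi$ have the phase of $u$ and the modulus $\min\{|u|,|v|,1\}$. Where this minimum is $|u|$, we have $\phi=u$. Elsewhere, the phase gradient contributes at most $|\nabla u|^2$ to $|\nabla\phi|^2$, and the modulus gradient at most $|\nabla v|^2$. Since $x_1\le x_2$, it follows that $x_1|\nabla\phi|^2\le x_1|\nabla u|^2+x_2|\nabla v|^2$.

In both cases $\phi=e^{i\vartheta}$ on the boundary, and the integral \eqref{eq:G} is at least
\begin{equation}
x_i\int_{r<R}\Big[\frac12|\nabla\phi|^2+\frac{\kappa_i}{x_i}U(|\phi|^2)\Big]\dif^2r .
\end{equation}
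A dilation by $\sqrt{\kappa_i/x_i}$ leaves the gradient term unchanged and removes the factor in front of $U$. The integral becomes the energy of a locked state admissible for $G_{12}(R\sqrt{\kappa_i/x_i})$.\hfill$\square$
\medskip

Define the core lengths in the usual way, through the large-$R$ forms $G_i\simeq\pi x_i\ln(R/\xi_i)$ and $G_{12}\simeq\pi\ln(R/\xi_{12})$. Result 3 gives
\begin{equation}
\xi_i\le\sqrt{x_i/\kappa_i}\;\xi_{12}.
\label{eq:xi}
\end{equation}
For potassium, $\xi_1\le0.67\,\xi_{12}$ and $\xi_2\le0.80\,\xi_{12}$. Physically, the hole has to be opened in both species, while only a fraction $x_i$ of the atoms feels the centrifugal force that opens it.

To pass from cores to a large flat drop of radius $R$, we use the standard point-vortex expansion. Unlike Results 1--3, this step is asymptotic. We take the drop centered on the axis, $\Omega=O(R^{-2}\ln R)$, and a bounded number of cores, far from one another and from the edge. Separate vortices of different components then do not interact at leading order~\cite{Eto,ABM}. Unit vortices at complex positions $X=\{\zeta_j\}$ have the flow energy~\cite{Hess}
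\begin{align}
H(X)={}&\pi\sum_j\Big[\ln\frac{R^2-|\zeta_j|^2}{R}-\Omega\,(R^2-|\zeta_j|^2)\Big]\nonumber\\
&+2\pi\sum_{j<k}\ln\frac{|R^2-\zeta_j\zeta_k^*|}{R\,|\zeta_j-\zeta_k|}.
\end{align}
For equal masses the same function applies to both species.

Let the components have vortices at $X_1$ and $X_2$. If $k_{12}$ cores are shared and $k_i$ belong to component $i$ only, then
\begin{align}
E(X_1,X_2)\simeq{}&E_{VF}+x_1H(X_1)+x_2H(X_2)\nonumber\\
&-\pi k_{12}\ln\xi_{12}-\pi\sum_ik_ix_i\ln\xi_i .
\end{align}
The flow energies cancel in the comparison with the two configurations in which all cores are shared:
\begin{align}
&E(X_1,X_2)-x_1E(X_1,X_1)-x_2E(X_2,X_2)\nonumber\\
&\quad\simeq\pi\sum_ik_ix_i\ln\frac{\xi_{12}}{\xi_i}\ge\frac\pi2\sum_ik_ix_i\ln\frac{\kappa_i}{x_i}.
\label{eq:gap}
\end{align}
Every unshared vortex thus costs a finite energy, and the lowest configuration has $k_1=k_2=0$, also where the number of vortices changes. In particular, the threshold $(\hbar/mR^2)\ln(R/\xi_i)$ of a central filled vortex satisfies
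\begin{equation}
\Omega_{V2}-\Omega_{V12}\ge\frac{0.22\,\hbar}{mR^2},\quad
\Omega_{V1}-\Omega_{V12}\ge\frac{0.40\,\hbar}{mR^2}
\end{equation}
to leading order in $R$. The ordering of thresholds seen numerically in Ref.~\cite{Poparic} therefore also holds in arbitrarily large planar drops.

The same expansion explains why heteronuclear drops behave differently. Take $m_2>m_1$, and approximate the densities as proportional, with a common radial amplitude $\chi$ and independent phases. In units set by the total phase stiffness, a vortex in the heavier species has energy
\begin{equation}
\Gamma_y(R)=\min_{\chi(R)=1}2\pi\int_0^R\Big[\frac{\chi'^2}{2}+\frac{y\chi^2}{2r^2}+U(\chi^2)\Big]r\,\dif r ,
\end{equation}
where $y=x_2m_1/(x_1m_2+x_2m_1)$. The empty vortex corresponds to $y=1$. Replacing $\chi'^2$ by $y\chi'^2$ and dilating gives $\Gamma_y(R)\ge y\Gamma_1(R/\sqrt y)$. With $\Gamma_y\simeq\pi y\ln(R/\xi_2)$, this means $\xi_2\le\sqrt y\,\xi_{12}$.

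The two vortices carry angular momenta $x_2N\hbar$ and $N\hbar$. Their thresholds cross when $y\ln(R/\xi_2)=x_2\ln(R/\xi_{12})$, that is, at the radius $R_*$ given by
\begin{equation}
\ln\frac{R_*}{\xi_{12}}=\frac{m_1\ln(\xi_{12}/\xi_2)}{x_1(m_2-m_1)}
\ge\frac{m_1\ln(1/y)}{2x_1(m_2-m_1)} .
\label{eq:Rstar}
\end{equation}
The filled vortex appears first for $R>R_*$.

For ${}^{41}$K-${}^{87}$Rb, $x_1\approx0.46$ and $\sqrt y\approx0.60$. The core parameters fitted in Ref.~\cite{Caldara}, from the kinetic energy of the circulating species, have the ratio $0.53/1.07\approx0.50$. Using this as an estimate of $\xi_2/\xi_{12}$ gives $R_*\approx4\xi_{12}$, so large K-Rb drops lie on the filled side. For equal populations and a mass difference of 5\%, Eq.~\eqref{eq:Rstar} already requires $R_*>10^6\xi_{12}$.

\section{\label{sec:C}Conclusions}

We have shown that empty vortices in ${}^{39}$K drops do not give way to a phase of majority-species vortices as the drop grows or rotates faster. With the LHY energy evaluated at the total density, all ground-state vortices are empty for every atom number, squeezing and angular velocity. The unmodified functional has the same property in the weak-binding limit. At the experimental scattering lengths, it excludes rotation of a single species beyond an explicit margin above the first vortex threshold. In large planar drops it penalizes each filled core by a finite energy. The empty-to-filled transition of large drops is instead controlled by the mass difference, through Eq.~\eqref{eq:Rstar}.

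For the unmodified functional at finite $\epsilon$, finite size and intermediate squeezing, our bound assumes a maximum density. It does not exclude states built from two orbitals that are nearly degenerate in the sense of Eq.~\eqref{eq:near}. We have also not treated large population imbalance, atom losses, or the metastability of imprinted filled vortices.

The critical atom numbers of Ref.~\cite{Poparic} refer to the empty vortex and are unaffected. Above them, we predict that an equilibrated drop adds vortices to both hyperfine states together. This could be tested by measuring the circulation of each species separately.

\appendix

\section{\label{app:limit}Weak-binding limit and locking of the phases}

We prove Result 2(b). Let $\Sigma$ be the space of functions $\phi\in H^1(\mathbb R^3)$ with $|\vec r\,|\phi\in L^2$. It embeds compactly in $L^q$ for $2\le q<6$. Since $|\Omega|<\omega_\perp$, the form $K$ is equivalent to the squared norm of $\Sigma$, uniformly for $\Omega_k$ near $\Omega$.

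The function $W_0=W-(\alpha-\beta)^2/2\epsilon$ does not depend on $\epsilon$. It obeys $W_0\ge-C(\alpha+\beta)$ for some constant $C$, because the power $5/2$ dominates at high density. Minimizers of $E$ and of $\cE$ therefore exist by the direct method.

Let $(u_k,v_k)$ be ground states. Using a locked trial state gives
\begin{equation}
\limsup_kE[u_k,v_k]\le\min\cE ,
\label{eq:limsup}
\end{equation}
where $\cE$ is evaluated at the limit $\Omega$. Hence $u_k$ and $v_k$ are bounded in $\Sigma$, and $\int(\alpha_k-\beta_k)^2=O(\epsilon_k)$.

A subsequence converges weakly in $\Sigma$, and strongly in $L^2\cap L^5$, to a normalized pair with $|u|=|v|$. Along it,
\begin{equation}
\int W_0(\alpha_k,\beta_k)\to x_1\int w(\alpha)+x_2\int w(\beta).
\end{equation}
Replacing $\Omega_k$ by $\Omega$ changes the energy by $o(1)$. Dropping the nonnegative term in $1/\epsilon_k$ and using the weak lower semicontinuity of $K$, we obtain
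\begin{equation}
x_1\cE[u]+x_2\cE[v]\le\liminf_kE[u_k,v_k].
\end{equation}
By Eq.~\eqref{eq:limsup}, both orbitals minimize $\cE$ and all the inequalities are equalities. Thus $K[u_k]\to K[u]$ and $K[v_k]\to K[v]$, which turns weak convergence into strong convergence in $\Sigma$.

We now turn to the phases. Let $u$ and $v$ be continuously differentiable minimizers of the locked energy among all normalized orbitals on $\mathbb R^3$, with $|u|=|v|$. Suppose that the differential of $u$ has real rank two at each zero, so that the zero set $Z$ consists of smooth lines. On $Z$, the equality of the moduli gives $|\vec e\cdot\nabla u|=|\vec e\cdot\nabla v|$ for every real vector $\vec e$. The differential of $v$ then also has rank two. Both phases wind by $\pm2\pi$ around each line, and the winding number of $uv$ is even.

Any loop avoiding $Z$ bounds a surface that crosses $Z$ transversally at finitely many points. The winding number of $uv$ is therefore even on every such loop, and $\phi=\sqrt{uv}$ can be chosen single valued. It is an admissible orbital, since $|\phi|=|u|$ and $|\nabla\phi|\le(|\nabla u|+|\nabla v|)/2$. Its phase is the mean of the phases $\theta_u$ and $\theta_v$, so
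\begin{equation}
\cE[\phi]=\frac{\cE[u]+\cE[v]}{2}-\frac18\int|u|^2|\nabla\theta_u-\nabla\theta_v|^2 .
\end{equation}
Minimality forces the integral to vanish. As $\mathbb R^3\setminus Z$ is connected, $v=e^{i\gamma}u$ with constant $\gamma$.

\section{\label{app:point}Bounds on the grand-potential density}

We prove Eqs.~\eqref{eq:p1} and \eqref{eq:p2}. First let $\beta=q^2$ with $0\le q\le1$, and set $s=\alpha-\beta$ and $c=5x_2/3$. Then $p=\beta+x_2s$. Bounding $p^{5/2}$ in Eq.~\eqref{eq:cW} by its tangent at $\beta$ gives
\begin{equation}
\cW\ge U(\beta)+\frac{s^2}{2\epsilon}+sh,
\end{equation}
where
\begin{align}
h&=1-q^2-c(1-q^3)\nonumber\\
&=(1-q)\big[(1-c)(1+q)-cq^2\big].
\end{align}

Suppose $s\ge0$. Since $c\le1$, we have $h\ge-q^2(1-q)$, and
\begin{equation}
\frac{s^2}{2\epsilon}+sh\ge-\frac\epsilon2q^4(1-q)^2\ge-\frac\epsilon2U(\beta).
\end{equation}
The last step uses $3q^2\le1+2q$. Hence $\cW\ge\kappa_1U(\beta)$ for $\beta\le\min\{\alpha,1\}$. The same argument applies with the species exchanged, because $5x_1/3\le1$. This proves Eq.~\eqref{eq:p1} whenever $\min\{\alpha,\beta\}\le1$.

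Suppose $-\beta\le s<0$. Since $c\ge2(1-c)$,
\begin{equation}
h\le(1-c)(1-q)(1+q-2q^2)=3(1-c)\frac{U(\beta)}{\beta}.
\end{equation}
Therefore $sh\ge-3(1-c)U(\beta)$, and $\cW\ge(5x_2-2)U(\beta)$. Together with the case $s\ge0$, this proves Eq.~\eqref{eq:p2} for $\beta\le1$.

Finally, let $\alpha,\beta>1$. For $p\ge1$, Taylor's formula gives $\frac23p^{5/2}-\frac53p+1\ge\frac54(p-1)^2$. Also $(p-1)^2\ge4x_1x_2(\alpha-1)(\beta-1)$. It follows that
\begin{equation}
\cW\ge(5x_1x_2-1)(\alpha-1)(\beta-1)\ge0,
\end{equation}
because $x_1x_2\ge6/25$. Thus $\cW\ge0$ everywhere. Since $U(1)=0$, this settles the remaining cases of both inequalities.

\end{document}
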